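\documentclass[a4paper,centertags,oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\Lv}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Kodaira embedding and the Grauert--Riemenschneider criterion]
{Kodaira embedding and the Grauert--Riemenschneider criterion on CR manifolds without $S^1$ action}
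\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact weakly pseudoconvex CR manifold and let $L$ be a CR line bundle over $X$. We assume no group action on $X$. We prove a Kodaira embedding theorem: if $L$ is positive and the Levi form has rank at least two at every point, then for every $\ell$ the $C^\ell$ CR sections of the high powers of $L$ embed $X$ in projective space. The bound on the rank is sharp. We also show that the Grauert--Riemenschneider criterion fails without a group action. We construct a compact real-analytic Levi-flat CR manifold of dimension five with a semi-positive CR line bundle, positive on an open set meeting every leaf, such that no leaf carries a nonconstant meromorphic function.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

A compact complex manifold with a positive line bundle is projective, by Kodaira's theorem. If the line bundle is only semi-positive, and positive at one point, it is still big. This is the Grauert--Riemenschneider criterion, proved by Siu~\cite{Siu} and by Demailly~\cite{De}. It is a basic problem to decide what remains of these two theorems on a compact CR manifold $X$ of dimension $2n-1$, $n\geq2$.

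If $X$ is strongly pseudoconvex and $n\geq3$, no line bundle is needed, since Boutet de Monvel~\cite{BdM} embedded $X$ by CR functions. Once the Levi form degenerates, $X$ may contain compact complex curves, and one has to use CR sections of the powers $L^k$ of a CR line bundle $L$. Hsiao and Marinescu~\cite{HM12} studied these sections by means of Morse inequalities. Their conditions $Y(0)$ and $Y(1)$, which are also used in~\cite{Hs15}, exclude all pseudoconvex manifolds. Hsiao and Li replaced the conditions on the Levi form by a symmetry.

\begin{theorem}[Hsiao--Li \cite{HL}]\label{t-HL}
Let $X$ be a compact connected CR manifold with a transversal CR locally free $S^1$ action. If a rigid CR line bundle $L$ over $X$ is semi-positive and positive at a point, then $\dim H^0_b(X,L^k)\gtrsim k^n$ for $k$ large.
\end{theorem}

Kodaira embedding theorems for positive rigid line bundles followed, for actions of $S^1$ in~\cite{HLM}, of $\R$ in~\cite{HHL}, and recently of $\R^m$ in higher codimension in~\cite{HY}. In each case the action splits the $\db$-complex into Fourier components, and one works only with those components on which the curvature has the right sign.

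Without a group action, Ohsawa and Sibony~\cite{OS} proved that a positive CR line bundle over a compact \emph{Levi-flat} manifold gives projective embeddings of class $C^\ell$ for every finite $\ell$; see also~\cite{HM17}. Adachi~\cite{Ad} showed that $\ell=\infty$ cannot be reached in general. A Levi-flat manifold has local CR coordinates, and its Levi form does not compete with the curvature of $L$. Neither is true of a general pseudoconvex CR manifold. Two questions are thus left by these works.

\begin{question}\label{q-1}
Does a positive CR line bundle embed a compact weakly pseudoconvex CR manifold which has no symmetry?
\end{question}

\begin{question}\label{q-2}
Does the Grauert--Riemenschneider criterion hold without symmetry, at least on Levi-flat manifolds, where the Kodaira embedding theorem does?
\end{question}

In this paper we answer both questions.

\subsection{Our main results}

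The terminology is explained in Section~\ref{s-setup}. All CR manifolds are abstract; they are not assumed to be locally embeddable.

\begin{theorem}[Kodaira embedding theorem]\label{t-main1}
Let $X$ be a compact pseudoconvex CR manifold of dimension $2n-1$ whose Levi form has rank at least two at every point. Let $L$ be a positive CR line bundle over $X$. For every integer $\ell\geq1$ there is a $k_\ell$ such that, for every $k\geq k_\ell$, finitely many CR sections of $L^k$ of class $C^\ell$ define a CR embedding of $X$ in a complex projective space. Moreover, the space of $C^\ell$ CR sections of $L^k$ has dimension $\gtrsim k^n$.
\end{theorem}

The rank may vary from point to point, and there is no finite type condition. Positivity only has to be checked on the null space of the Levi form. In particular, the trivial bundle over a strongly pseudoconvex manifold is positive, and the rank condition then becomes Boutet de Monvel's condition $\dim X\geq5$. The theorem is false for rank one in every dimension (Section~\ref{s-rankone}). Together with the theorem of Ohsawa and Sibony, this settles the case of constant rank.

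\begin{corollary}\label{c-rank}
Let $n\geq2$ and $0\leq d\leq n-1$. The embedding statement of Theorem~\ref{t-main1} holds for all positive CR line bundles over all compact pseudoconvex CR manifolds of dimension $2n-1$ and constant Levi rank $d$ if and only if $d\neq1$.
\end{corollary}

The answer to Question~\ref{q-2} is negative, in a strong sense.

\begin{theorem}[failure of the Grauert--Riemenschneider criterion]\label{t-main2}
There are a compact connected orientable real-analytic Levi-flat CR manifold $X$ of dimension five and a CR line bundle $L$ over $X$ with a smooth Hermitian metric such that:
\begin{enumerate}
\item every leaf of $X$ is dense;
\item $L$ is semi-positive on $X$ and positive on a non-empty open set;
\item every meromorphic function on a leaf of $X$ is constant;
\item for $k\neq0$, every continuous CR section of $L^k$ is zero.
\end{enumerate}
\end{theorem}

By (3), the failure is not caused by a lack of regularity across the leaves. No holomorphic line bundle over any single leaf has two independent sections, whatever their growth. In contrast, the criterion does hold on Galois coverings of compact complex manifolds~\cite{TCM}.

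The curvature of $L$ has no negative eigenvalue. Its Morse integral of index one therefore vanishes, while its Morse integral of index zero is positive for every measure of full support. So the lower bound for $H^0_b(X,L^k)$ given by the strong Morse inequalities of~\cite{HL} has no extension to general Levi-flat manifolds. The products $(X\times\CP^{n-3},L\boxtimes\mathcal O(1))$ satisfy (1), (2) and (4) in every dimension $2n-1\geq5$. In dimension three there is no such example (Section~\ref{s-three}).

\subsection{Set up and terminology}\label{s-setup}

Let $(X,T^{1,0}X)$ be a smooth compact orientable CR manifold of dimension $2n-1$, where $T^{1,0}X$ has rank $n-1$. Fix a real one form $\omega_0$ which annihilates $T^{1,0}X$ and a real vector field $T$ with $\omega_0(T)=1$. The Levi form is
\[
\Lv(U,\ol V)=\tfrac i2\,\omega_0([U,\ol V]),\qquad U,V\in C^\infty(X,T^{1,0}X).
\]
We call $X$ pseudoconvex if $\omega_0$ can be chosen so that $\Lv\geq0$, and we then make such a choice. We call $X$ Levi-flat if $\Lv=0$. In that case $X$ is foliated by complex manifolds, its leaves.

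For a function $\psi$ we write $d\psi=\partial_b\psi+\db\psi+(T\psi)\omega_0$. If $\psi$ is real, we put
\[
H_\psi(U,\ol V)=\tfrac12\,d(\db\psi-\partial_b\psi)(U,\ol V).
\]
A CR line bundle $L$ is a complex line bundle with smooth CR transition functions. Given a Hermitian metric on $L$, choose a unitary connection $\nabla$ whose $(0,1)$ part is $\db$. Its curvature defines a Hermitian form $R^L$ on $T^{1,0}X$. If $\mathbf s$ is a local CR frame and $|\mathbf s|^2=e^{-\Phi}$, then $R^L$ differs from $H_\Phi$ by a multiple of $\Lv$. Replacing $\nabla$ by $\nabla-is\omega_0$, with $s$ real, replaces $R^L$ by $R^L+2s\Lv$.

\begin{definition}
We say that $L$ is positive if the metric and the connection can be chosen so that $R^L$ is positive definite at every point.
\end{definition}

If $X$ is pseudoconvex, it is enough that $R^L$ be positive definite on the null space of $\Lv$, because then $R^L+2s\Lv>0$ for a large constant $s$. If $X$ is Levi-flat, $R^L$ is the usual curvature along the leaves, and semi-positive means $R^L\geq0$.

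We fix a Hermitian metric on $\C TX$, induced by a Riemannian metric, for which $T^{1,0}X$, $T^{0,1}X$ and $T$ are orthogonal and $|T|=1$. We write $(\,\cdot\,|\,\cdot\,)$ and $\norm\cdot$ for the $L^2$ product and norm on $\Omega^{0,q}(X,L^k)$, and $\norm\cdot_{H^s}$ for the Sobolev norms. In an orthonormal frame $Z_1,\dots,Z_{n-1}$ of $T^{1,0}X$, a Hermitian form $B$ acts on $(0,1)$-forms by $(Bg)_i=\sum_jB(Z_j,\ol Z_i)g_j$.

\subsection{Approximate CR coordinates}\label{s-coord}

The following coordinates go back to~\cite{BdM}.

\begin{lemma}\label{l-coord}
Let $X$ be pseudoconvex. Near each $p\in X$ there is a smooth map $\zeta=(\zeta_1,\dots,\zeta_n)=(z,w)$ to $\C^{n-1}\times\C$ such that $(z,\re w)$ is a chart centered at $p$, $dw(p)=\omega_0(p)$, the form $\db\zeta$ vanishes to infinite order at $p$, and
\begin{equation}\label{e-imw}
\im w\geq-C|\zeta|^3.
\end{equation}
The size of the chart, the $C^3$ norms of $\zeta$ and of the inverse chart, and $C$ are uniform in $p$.
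\end{lemma}

\begin{proof}
Choose the differentials $d\zeta_j(p)$ to be an orthonormal basis of the annihilator of $T^{0,1}_pX$, with $d\zeta_n(p)=\omega_0(p)$. Solve $\db\zeta=0$ in formal power series, degree by degree. By integrability, the leading error at each step is closed for the constant coefficient operator $\ol\partial_z$, so the polynomial Dolbeault lemma removes it. The coefficients of degree at most three are bounded uniformly in $p$. Borel's construction realizes the remaining terms by a function of arbitrarily small $C^3$ norm.

The quadratic part of $\im w$ is $\Lv_p(z,\ol z)+\re Q(z,\re w)$, where $Q$ is a holomorphic quadratic form. Replace $w$ by $w-iQ(z,w)$. Then \eqref{e-imw} follows from $\Lv_p\geq0$.
\end{proof}

Let $\chi_p$ be a cut-off function in this chart, equal to one on a ball about $p$ of uniform radius, with uniformly bounded $C^2$ norm. For $0<r<1$ put
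\[
\psi_{p,r}=\chi_p\log(|\zeta|^2+r^2).
\]

\begin{lemma}\label{l-weight}
We have $H_{\psi_{p,r}}\geq-C-Cr^{-1}\Lv$, with $C$ independent of $p$ and $r$. For fixed $p$ and $|\alpha|\geq1$ we have $\partial^\alpha\psi_{p,r}=O(r^{-|\alpha|})$.
\end{lemma}

\begin{proof}
The second statement is clear, and so is the first outside the ball where $\chi_p=1$. In this ball $\psi=\psi_{p,r}$ equals $G\circ\zeta$, where $G=\log(|\cdot|^2+r^2)$ is plurisubharmonic. With $G_j=\partial G/\partial\zeta_j$, the chain rule gives
\[
\tfrac12(\db\psi-\partial_b\psi)=\tfrac12\zeta^*(\ol\partial G-\partial G)
+2i\im\sum_jG_j\db\zeta_j+i\Big(\im\sum_jG_jT\zeta_j\Big)\omega_0 .
\]
Apply $d$ and evaluate on $(U,\ol U)$ with $|U|=1$. Uniformly in $p$, the form $\db\zeta$ is $O(|\zeta|^2)$ and its first derivatives are $O(|\zeta|)$. Hence the first term contributes at least $-C$, and the second contributes $O(1)$. The third contributes $O(r^{-1})\Lv(U,\ol U)$.
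\end{proof}

\subsection{Our strategy}

At frequency $\tau$ in the direction of $T$, the effective curvature of $L^k$ is $kR^L+2\tau\Lv$. It can have exactly one negative eigenvalue when $\tau$ is negative and of order $k$. For this reason we do not try to prove a spectral gap which is uniform in $k$. We fix a large $k$, prove that $\db$ has closed range with an uncontrolled constant, and then let the frequency tend to $+\infty$. This requires two technical results.

\begin{theorem}\label{t-range}
Under the hypotheses of Theorem~\ref{t-main1}, for every $s\in\mathbb N$ and all $k$ large, depending on $s$, there is a constant $C_{s,k}$ with the following property. For every $u\in C^\infty(X,L^k)$ there is a $v\in H^s(X,L^k)$ such that
\[
\db v=\db u,\qquad \norm v_{H^s}\leq C_{s,k}\norm{\db u}_{H^s}.
\]
\end{theorem}

\begin{theorem}\label{t-peak}
Let $L$ be a positive CR line bundle over a compact pseudoconvex CR manifold $X$. For every $s\in\mathbb N$ there is a $k(s)$ such that the following holds for each $k\geq k(s)$. Let $p\neq q$ be points of $X$, let $\zeta=(z,w)$ be as in Lemma~\ref{l-coord}, let $\mathbf s$ be a CR frame of $L$ near $p$, and let $m\in\{1,\zeta_1,\dots,\zeta_n\}$. There are sections $u_\lambda\in C^\infty(X,L^k)$ such that, as $\lambda\to+\infty$,
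\[
\norm{\db u_\lambda}_{H^s}\to0,\qquad u_\lambda(q)\to0,
\]
and the $1$-jet at $p$ of $u_\lambda-me^{i\lambda w}\mathbf s^k$ tends to zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-main1}]
Take $s=\ell+n$, so that $H^s\subset C^\ell$, and fix $k$ large. By Theorem~\ref{t-range}, the sections $u_\lambda$ differ from CR sections by terms which tend to zero in $C^\ell$.

Taking $m=1$, we obtain a CR section which is close to $\mathbf s^k$ at $p$ and close to zero at $q$. The same holds with $p$ and $q$ exchanged. So there are no base points, and points are separated. Fix a CR section $\sigma_0$ with $\sigma_0(p)\neq0$. Taking $m=\zeta_j$, we obtain CR sections $\sigma_j$ such that the differentials $d(\sigma_j/\sigma_0)(p)$ are as close as we wish to $d\zeta_j(p)$, up to a common nonzero factor. Thus $[\sigma_0:\dots:\sigma_n]$ is an immersion at $p$. By compactness, finitely many sections give an immersion of $X$, which separates the pairs of distinct points in a neighborhood of the diagonal. Finitely many more separate the remaining pairs.

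The $n$ differentials above are linearly independent over $\C$. Hence the monomials of degree $j$ in $\sigma_0,\dots,\sigma_n$ are linearly independent. Use this with $k=k_\ell$, and multiply by a section of $L^i$, $k_\ell\leq i<2k_\ell$, which does not vanish at $p$. This gives the bound on the dimension.
\end{proof}

The proof of Theorem~\ref{t-range} uses Kohn's method of large weights and his microlocal decomposition~\cite{K73,K86}; compare~\cite{Ni,KR}. The main difficulty is Theorem~\ref{t-peak}. At a strongly pseudoconvex point $e^{i\lambda w}$ decays away from the curve $z=0$, and a small change of $w$ gives Boutet de Monvel's peak function. At a weakly pseudoconvex point no such phase need exist. For finite type in dimension three this difficulty was overcome by Christ~\cite{Ch}. We cut off $e^{i\lambda w}$ at distance $\lambda^{-1/3}$ from $p$, and correct the large resulting error with a logarithmic weight, in the manner of H\"ormander and Bombieri. The $L^2$ estimate is available only at positive frequencies. We therefore add a penalty term at the other frequencies, and show by a conjugation argument of Combes--Thomas type that its effect is smaller than a prescribed power of $\lambda^{-1}$.

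The idea behind Theorem~\ref{t-main2} is described at the beginning of Section~\ref{s-GR}, which can be read independently.

\section{The estimates for the Kohn Laplacian}\label{s-est}

In this section and the next, $X$ is pseudoconvex and $R^L>0$.

\subsection{The basic inequalities}

For a real function $\psi$, put $d_\psi=e^{-\psi/2}\db e^{\psi/2}$. On $\Omega^{0,1}(X,L^k)$ define
\[
\cD_\psi g=(d_\psi g,d_\psi^*g),\qquad D=-i\nabla_T,\qquad K_\psi=kR^L+H_\psi+2\Lv D .
\]
We write $\tr K_\psi=\tr(kR^L+H_\psi)+2(\tr\Lv)D$. The following form of the Kohn--Morrey--H\"ormander inequality is standard (compare~\cite{KR}).

\begin{lemma}\label{l-basic}
Both $\re(K_\psi g|g)$ and $\re((K_\psi-\tr K_\psi)g|g)$ are at most $C(\norm{\cD_\psi g}^2+\norm g^2)$, with $C$ independent of $k$ and $\psi$.
\end{lemma}

\begin{proof}
The unitary connection $\nabla+\frac12(\db\psi-\partial_b\psi)$ on $L^k$ has $(0,1)$ part $d_\psi$ and curvature $kR^L+H_\psi$. Using a partition of unity with $\sum\chi_\nu^2=1$, we may assume that $g$ is supported in the domain of an orthonormal frame. Let $X_j$ be the covariant derivative along $\ol Z_j$ for this connection. Then
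\[
\sum_{i<j}\norm{X_ig_j-X_jg_i}^2+\Big\Vert\sum_jX_j^*g_j\Big\Vert^2
=\sum_{i,j}\norm{X_ig_j}^2+\sum_{i,j}([X_i,X_j^*]g_j|g_i),
\]
and the left side is at most $C(\norm{\cD_\psi g}^2+\norm g^2)$. The commutator $[X_i,X_j^*]$ equals $K_\psi(Z_j,\ol Z_i)$ plus a combination of the $X_l$, the $X_l^*$ and $1$, with coefficients independent of $k$ and $\psi$. After integration by parts, these additional terms are absorbed by $\sum\norm{X_ig_j}^2+C\norm g^2$. This gives the first bound. For the second, substitute $\norm{X_ig_j}^2=\norm{X_i^*g_j}^2-([X_i,X_i^*]g_j|g_j)$ and absorb the additional terms by $\sum\norm{X_i^*g_j}^2+C\norm g^2$.
\end{proof}

\subsection{The microlocal estimates}

We introduce a semi-classical parameter $h\to0$, unrelated to $k$. From now on the weight is either $\psi=0$ or
\begin{equation}\label{e-psi}
\psi=N(\psi_{p,r}+\psi_{q,r}),\qquad N=15(n+2),\quad r=h^{4/9}.
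\end{equation}
The constants $c$ and $C$ do not depend on $k,p,q,h$. The constants $C_*$, and those implicit in $O(\cdot)$ and $o(\cdot)$, may depend on $k,p,q$ but not on $h$. All estimates are asserted for $h$ small, depending on $k,p,q$.

We use the semi-classical calculus~\cite{Zw}, with the classes $S^m$ defined by $|\partial_x^\alpha\partial_\xi^\beta a|\leq C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}$. Fix finitely many volume-preserving charts, unitary frames of $L$ and of the bundles of $(0,q)$-forms on them, and real functions $\chi_\nu$ supported in the charts with $\sum\chi_\nu^2=1$. For a scalar symbol $a$, put
\[
\Op(a)=\sum_\nu\chi_\nu\,a_\nu^w(x,-ih\partial_x)\,\chi_\nu .
\]
Here $a_\nu$ is $a$ in the $\nu$-th chart, cut off outside a neighborhood of $\supp\chi_\nu$, and its Weyl quantization acts on each component in the induced frames. If $a$ is real, $\Op(a)$ is symmetric. We need three facts.

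\begin{enumerate}
\item[(a)] An operator of order zero whose principal symbol is bounded by $C$ has norm at most $C+o(1)$ on $L^2$.
\item[(b)] Let $a\in S^m$ and $b\in S^1$ be scalar symbols and $B$ a field of Hermitian forms, all independent of $k$. The commutators of $\Op(a)$ with $\cD_0$, $h^{-1}\Op(b)$ and $h^{-1}B$ have orders $m$, $m$ and $m-1$, and their principal symbols are independent of $k$. For $\cD_0$ the reason is that, in each chart, $k$ enters only through multiplication by a matrix, whose commutator with a scalar operator is $O(h)$.
\item[(c)] We have $\cD_\psi=\cD_0+V$, where $V$ is a bundle map with $\partial^\alpha V=O(r^{-1-|\alpha|})$. The calculus remains valid for symbols which lose a factor $r^{-1}$ with each $x$-derivative, and each term of its expansions gains a factor $hr^{-1}\langle\xi\rangle^{-1}$; see \cite[Sections 18.4--18.6]{Ho3}. In particular, $[\Op(a),V]=O(hr^{-2})=o(1)$ as an operator of order $m$.
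\end{enumerate}

For $\xi\in T^*X$ let $\tau=\xi(T)$, which is the principal symbol of $hD$. The principal symbol of $h\cD_0$ is injective unless $\xi$ is a multiple of $\omega_0$, that is, unless $|\tau|=|\xi|$. Put
\[
\Sigma(\kappa,\delta)=\{\tau\geq\kappa,\ \tau\geq\delta|\xi|\}\subset T^*X.
\]
Choose a real $a_+\in S^0$, equal to one on $\Sigma(2,\frac12)$ and supported in $\Sigma(1,\frac14)$. Let $a_-(x,\xi)=a_+(x,-\xi)$ and $A_\pm=\Op(a_\pm)$.

\begin{lemma}\label{l-cones}
For all $k$ larger than a constant $C$ and all $g\in\Omega^{0,1}(X,L^k)$,
\begin{equation}\label{e-plus}
\sqrt k\,\norm{A_+g}\leq C(\norm{\cD_\psi g}+\norm g).
\end{equation}
If the Levi form has rank at least two everywhere, then also
\begin{equation}\label{e-minus}
\norm{A_-g}\leq C_*h^{1/4}(\norm{\cD_0g}+\norm g).
\end{equation}
\end{lemma}

\begin{proof}
Write $g_\pm=A_\pm g$. We claim that for any fixed field of Hermitian forms $B\geq0$,
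\begin{equation}\label{e-garding}
\re(\pm BDg_\pm|g_\pm)\geq\tfrac12h^{-1/2}(Bg_\pm|g_\pm)-C\norm g^2 .
\end{equation}
Choose real symbols $\beta$, bounded in $S^{1/2}$ as $h\to0$, with $\beta^2=\pm\tau-h^{1/2}$ near $\supp a_\pm$. With $Q=\Op(\beta)$ we have
\[
\pm Dg_\pm=h^{-1/2}g_\pm+h^{-1}Q^2g_\pm+Sg,\qquad\norm S\leq C_* .
\]
Now $h^{-1}BQ^2=h^{-1}QBQ+h^{-1}[B,Q]Q$. The first operator is nonnegative, and the second has norm at most $C$ by (a) and (b). The Cauchy--Schwarz inequality for $B$ gives
\[
|(BSg|g_\pm)|\leq\tfrac12h^{-1/2}(Bg_\pm|g_\pm)+C_*h^{1/2}\norm g^2 .
\]
This proves \eqref{e-garding}.

By (a)--(c), $\norm{\cD_\psi g_\pm}\leq C(\norm{\cD_\psi g}+\norm g)$. Lemma~\ref{l-weight} and \eqref{e-garding} with $B=\Lv$ give
\[
\re(K_\psi g_+|g_+)\geq(ck-C)\norm{g_+}^2+(h^{-1/2}-Cr^{-1})(\Lv g_+|g_+)-C\norm g^2 .
\]
The middle term is nonnegative for small $h$, so Lemma~\ref{l-basic} yields \eqref{e-plus}.

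If the rank is at least two, then $B=\tr\Lv-\Lv$ is positive definite. Since $K_0-\tr K_0=k(R^L-\tr R^L)-2BD$, the estimate \eqref{e-minus} follows from \eqref{e-garding} and the second bound of Lemma~\ref{l-basic}.
\end{proof}

\subsection{The penalized Kohn Laplacian}

For $t\in\Z$, let $\Lambda_t=\Op(\langle\xi\rangle^t)$, which is invertible for small $h$. Then $\norm g_t=\norm{\Lambda_tg}$ is a semi-classical Sobolev norm. Given a real $b\in S^1$ independent of $k$ and $h$, and given $0\leq\varepsilon\leq1$, put
\[
Pg=h^{-1}\big(\Op(b)g,\ \varepsilon\Lambda_1g\big),\qquad \cP g=(\cD_\psi g,Pg).
\]

\begin{lemma}\label{l-pen}
Assume that, uniformly in $\varepsilon$,
\begin{equation}\label{e-rest}
\norm{g-A_+g}\leq o(1)(\norm{\cP g}+\norm g).
\end{equation}
For every $M\in\mathbb N$ there is a $k_M$, independent of $p$ and $q$, such that the following holds for $k\geq k_M$ and $h$ small, uniformly in $\varepsilon$. We have $\norm{\cP g}\geq c\sqrt k\,\norm g$. If $\varepsilon>0$, the equation $\cP^*\cP\gamma=f$ has a unique smooth solution for every $f\in\Omega^{0,1}(X,L^k)$, and
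\begin{equation}\label{e-sob}
\norm\gamma_t+\norm{\cP\gamma}_t\leq3\norm f_t,\qquad |t|\leq M .
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{e-plus} and \eqref{e-rest}. For $\varepsilon>0$ the operator $\cP^*\cP$ is elliptic and positive, hence invertible on smooth forms.

Let $\Lambda=\Lambda_t$ with $|t|\leq M$. By (a)--(c), the operators $\Lambda\cP\Lambda^{-1}-\cP$ and $\Lambda^{-1}\cP\Lambda-\cP$ have norm at most a constant $C_M$ independent of $k,p,q,\varepsilon$. Choose $k$ so large that $c\sqrt k\geq\max(2,5C_M)$. For $g=\Lambda\gamma$ we obtain
\[
\re(\Lambda f|g)=\re(\Lambda\cP\Lambda^{-1}g\,|\,\Lambda^{-1}\cP\Lambda g)
\geq\big(1-\tfrac25-\tfrac1{25}\big)\norm{\cP g}^2\geq\tfrac12\norm{\cP g}^2 .
\]
Since $\norm g\leq\frac12\norm{\cP g}$, it follows that $\norm{\cP g}\leq\norm f_t$. Finally $\norm{\Lambda\cP\gamma}\leq\frac65\norm{\cP g}$, and \eqref{e-sob} follows.
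\end{proof}

\subsection{Proof of Theorem~\ref{t-range}}

Take $\psi=0$, and let $b$ have compact support and equal one for $|\xi|\leq5$. The system $(h\cD_0,\Op(b))$ is elliptic on $\supp(1-a_+-a_-)$. Hence
\[
\norm{g-A_+g-A_-g}\leq C_*h(\norm{\cP g}+\norm g).
\]
Together with \eqref{e-minus}, this gives \eqref{e-rest}. Apply Lemma~\ref{l-pen} with $M=s$, and \emph{fix} a large $k$ and a small $h$. We write $P_\varepsilon$ and $\cP_\varepsilon$ to show the dependence on $\varepsilon$.

The operator $P_0$ is smoothing. By Friedrichs' lemma, smooth forms are dense in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ for the graph norm. So $\norm g^2\leq\norm{\cD_0g}^2+\norm{P_0g}^2$ on this space. As $P_0$ is compact, $\ker\cD_0$ has finite dimension, and $\norm g\leq C_*\norm{\cD_0g}$ on its orthogonal complement.

The form $f=\db u$ is orthogonal to $\ker\cD_0$. Thus there is a $\gamma$ with $\norm\gamma\leq C_*\norm f$ and $(\cD_0\gamma|\cD_0g)=(f|g)$ for all $g$ in the domain. Replacing $g$ by its orthogonal projection to $\ker\db$ changes neither $\db^*g$ nor $(f|g)$. Therefore $v=\db^*\gamma$ solves $\db v=f$.

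It remains to estimate $v$. We have $(\cP_0\gamma|\cP_0g)=(f'|g)$ for all $g$, where $f'=f+P_0^*P_0\gamma$ is smooth and $\norm{f'}_{H^s}\leq C_*\norm f_{H^s}$. Let $\gamma_\varepsilon$ solve $\cP_\varepsilon^*\cP_\varepsilon\gamma_\varepsilon=f'$. By \eqref{e-sob}, $\gamma_\varepsilon$ and $\cD_0\gamma_\varepsilon$ are bounded in $H^s$ by $C_*\norm f_{H^s}$. A weak limit as $\varepsilon\to0$ solves the same weak equation as $\gamma$. It equals $\gamma$, since $\cP_0$ is bounded below. Hence $\norm v_{H^s}\leq C_*\norm f_{H^s}$. \qed

\section{Approximate CR sections of high frequency}

We now prove Theorem~\ref{t-peak}. Let $\psi$ be the weight \eqref{e-psi}, and put
\[
h=\lambda^{-9/10},\quad r=\lambda^{-2/5},\quad\rho=\lambda^{-1/3},\quad
\Theta=\rho^{-N-1},\quad M=20(N+2s+2),\quad\varepsilon=\lambda^{-M}.
\]
Choose a real $b\in S^1$ which vanishes on $\Sigma(4,\frac34)$ and equals $\langle\xi\rangle$ outside $\Sigma(3,\frac23)$. Then $b$ is elliptic on $\supp(1-a_+)$, so \eqref{e-rest} holds without any assumption on the rank. Fix $k\geq k_M$.

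\subsection{The initial section}

Let $\chi\in C_0^\infty(\C^n)$ equal one near the origin. Put
\[
u^0_\lambda=\chi(\zeta/\rho)\,m\,e^{i\lambda w}\mathbf s^k,\qquad
f=e^{-\psi/2}\db u^0_\lambda=Fe^{i\lambda w}.
\]
Then $d_\psi f=0$. By \eqref{e-imw}, $e^{i\lambda w}$ is bounded on the support of $F$. The term of $F$ in which $\chi$ is differentiated is supported where $|\zeta|$ is comparable to $\rho$, and there $e^{-\psi/2}=O(\rho^{-N})$. The other terms contain $\db\zeta$, so they are $O(\lambda^{-\infty})$ with all derivatives. Thus
\begin{equation}\label{e-F}
|\partial^\alpha F|\leq C_*\Theta h^{-|\alpha|}.
\end{equation}

\begin{lemma}\label{l-f}
For every $t\in\Z$ we have $\norm f_t\leq C_*\Theta(\lambda h)^t$. If $E$ is an operator of the calculus in \emph{(c)} which is microsupported in $\{\tau\leq\frac34|\xi|\}$, then $\norm{Ef}=O(\lambda^{-\infty})$.
\end{lemma}

\begin{proof}
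For $t\geq0$ the first bound follows from \eqref{e-F}, since $\lambda h\geq1$. For $t<0$, pair $f$ with a test form and integrate by parts $|t|$ times, using $e^{i\lambda w}=(i\lambda Tw)^{-1}Te^{i\lambda w}$. Each step gains $\lambda^{-1}$ and costs at most $h^{-1}$.

For the second statement, take the Fourier transform of $f$ in the chart at $p$, and fix a small $\delta>0$. On $\supp F$ we have $dw=\omega_0(p)+O(\rho)$. So if $|\eta-\lambda\omega_0(p)|\geq\delta\lambda$, then $|\lambda\,dw-\eta|$ is comparable to $\lambda+|\eta|$. Each integration by parts gains $h^{-1}(\lambda+|\eta|)^{-1}\leq(\lambda+|\eta|)^{-1/10}$. Hence $\hat f(\eta)=O((\lambda+|\eta|)^{-\infty})$ for these $\eta$. Up to a negligible error, $f$ is therefore microlocalized in an arbitrarily small conic neighborhood of $(p,\omega_0(p))$, with $|\xi|\geq\lambda h/2$. This set is separated from the microsupport of $E$.
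\end{proof}

\subsection{The correction}

Let $\gamma$ solve $\cP^*\cP\gamma=f$, and put
\[
v=d_\psi^*\gamma,\qquad \mathcal E=f-d_\psi v,\qquad u_\lambda=u_\lambda^0-e^{\psi/2}v .
\]
Then $\db u_\lambda=e^{\psi/2}\mathcal E$. By \eqref{e-sob} and Lemma~\ref{l-f},
\begin{equation}\label{e-gamma}
\norm\gamma_t\leq C_*\Theta(\lambda h)^t\quad(|t|\leq M),\qquad
\norm f_{H^t}+\norm v_{H^t}\leq C_*\Theta\lambda^t\quad(0\leq t\leq M).
\end{equation}

\begin{lemma}\label{l-error}
We have $\norm{\mathcal E}\leq C_*\Theta\lambda^{2-M/10}$.
\end{lemma}

\begin{proof}
We have $\mathcal E=d_\psi^*d_\psi\gamma+P^*P\gamma$ and $d_\psi\mathcal E=0$. Pairing with $\mathcal E$ gives
\[
\norm{\mathcal E}\leq\norm{P^*P\gamma}\leq h^{-2}\norm{\Op(b)^2\gamma}+C_*\varepsilon^2h^{-2}\norm\gamma_2 .
\]
The last term is at most $C_*\Theta\lambda^{2-2M}$. By the choice of $b$ we can write $\Op(b)^2=Q_0+Q_1$, where $Q_0$ is microsupported in $\{|\xi|\leq7\}$ and $Q_1$ in $\{|\xi|\geq6,\ \tau\leq\frac34|\xi|\}$. For $Q_0$ we use \eqref{e-gamma} with a negative index:
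\[
\norm{Q_0\gamma}\leq C_*\norm\gamma_{-M}\leq C_*\Theta\lambda^{-M/10}.
\]
On the microsupport of $Q_1$, either $b=\langle\xi\rangle$ or $|\tau|\leq\frac34|\xi|$. Since $hV=O(h/r)$, the operator $h^2\cP^*\cP$ is elliptic there, uniformly in $\varepsilon$. The parametrix construction gives $Q_1=E\,h^2\cP^*\cP+O(h^\infty)$, with $E$ as in Lemma~\ref{l-f} and a smoothing remainder. So $\norm{Q_1\gamma}=O(\lambda^{-\infty})$. As $h^{-2}\leq\lambda^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t-peak}}

By \eqref{e-gamma}, $\norm{\mathcal E}_{H^{2s}}\leq C_*\Theta\lambda^{2s+1}$. Interpolate between this bound and Lemma~\ref{l-error}. Since $\Theta\leq\lambda^N$ and the $C^s$ norm of $e^{\psi/2}$ is $O(\lambda^s)$, we get
\[
\norm{\db u_\lambda}_{H^s}\leq C_*\lambda^{N+2s+3/2-M/20}=C_*\lambda^{-1/2}.
\]
Next, $\norm v_{C^1}\leq C_*\norm v_{H^{n+1}}\leq C_*\Theta\lambda^{n+1}$. The $1$-jets of $e^{\psi/2}$ at $p$ and at $q$ are $O(r^{N-1})$. Hence the $1$-jets of $u_\lambda-u_\lambda^0$ at these points are bounded by
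\[
C_*r^{N-1}\rho^{-N-1}\lambda^{n+1}=C_*\lambda^{n+1+(11-N)/15}=C_*\lambda^{-4/15}.
\]
For large $\lambda$, the section $u^0_\lambda$ vanishes near $q$ and equals $me^{i\lambda w}\mathbf s^k$ near $p$. The theorem follows. \qed

\section{The Grauert--Riemenschneider criterion on Levi-flat CR manifolds}\label{s-GR}

In this section we prove Theorem~\ref{t-main2}. The notation is independent of the two preceding sections.

Meromorphic functions cannot separate the two sheets of the double cover of a tube in $\C^2$ over an annulus. This is the phenomenon behind the non-embeddable CR manifolds of Rossi~\cite{Ro} and Barrett~\cite{Ba}. We use a complex surface which has one convex and three concave boundary components of this kind, and attach to it a piece carrying positive curvature. Finitely many copies cannot be glued into a closed surface, because the numbers of convex and concave components differ. They can be matched in a foliated manifold in which monodromy permutes the three concave components, as in Hirsch's foliation~\cite{Hi}. The necessary change of scale comes from a unit of a cubic field, as in Inoue's surfaces~\cite{In}.

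\subsection{A Levi-flat tube}

Let $\mathfrak o=\Z[\sqrt[3]3]\subset\R$, and let $\sigma$ be a non-real embedding of $\mathbb Q(\sqrt[3]3)$ in $\C$. Let $\beta\in\mathfrak o$ act on $\R\times\C^2$ by
\[
(t,u,v)\mapsto\big(t+\beta,\ u+\sigma(\beta),\ v+\ol{\sigma(\beta)}\big).
\]
The quotient $Y$ is Levi-flat. Its leaves are the images $Y_t\cong\C^2$ of the sets $\{t\}\times\C^2$. Put
\[
x=[t,v]\in\mathbb T:=(\R\times\C)/\mathfrak o,\qquad y=u-\ol v .
\]
Then $\mathbb T$ is a three-torus, foliated by dense planes, and $(x,y)$ identifies $Y$ with $\mathbb T\times\C$. If $u=z_1+iz_2$ and $v=z_1-iz_2$, then $y=2i(\im z_1+i\im z_2)$. So a condition on $y$ defines a tube in each leaf. The purely imaginary translations of $(z_1,z_2)$ are
\[
\tau_\gamma(t,u,v)=(t,u+\gamma/2,v-\ol\gamma/2),\qquad\gamma\in\C,
\]
and $y\circ\tau_\gamma=y+\gamma$.

For $0\neq\beta\in\mathfrak o$, the formula $m_\beta(t,u,v)=(\beta t,\sigma(\beta)u,\ol{\sigma(\beta)}v)$ defines a CR self-covering of $Y$ and an endomorphism of $\mathbb T$. Its degree is the absolute value of the norm of $\beta$. The number $\eta=(\sqrt[3]9-2)^{-1}>1$ is a unit of $\mathfrak o$, and $|\sigma(\eta)|<1$. Fix $\alpha=\sqrt[3]3\,\eta^j$ with $j$ so large that
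\[
a:=\sigma(\alpha)\quad\text{satisfies}\quad|a|<\tfrac1{10}.
\]
The norm of $\alpha$ is $3$, so $\alpha$ is irrational. Hence $a\notin\R$, and $2\re a=\operatorname{Tr}(\alpha)-\alpha$ is an irrational algebraic number.

Choose a character $\chi$ of $\mathbb T$ which is nontrivial on $\ker m_\alpha\cong\Z/3$. Then $\chi^3=b\circ m_\alpha$ for a character $b$. Write $\chi^2=\exp i(c_0t+c\ol v+\ol cv)$ with $c_0\in\R$ and $c\in\C$. Here $c\neq0$, because the planes are dense. The function
\[
E=\exp i(c_0t+cu+\ol cv)=\chi(x)^2e^{icy}
\]
is CR on $Y$. Replacing $\chi$ by $\chi\circ m_\eta$ keeps it nontrivial on $\ker m_\alpha$ and multiplies $c$ by $\sigma(\eta)$. So we may assume that $|c|e^{5|c|}<|a|/2$. Define a CR map $f:Y\to Y$ by
\[
f(t,u,v)=(\alpha t,\ au+E,\ \ol av).
\]
Equivalently, $f(x,y)=(m_\alpha x,f_x(y))$ with $f_x(y)=ay+\chi(x)^2e^{icy}$.

\begin{lemma}\label{l-embed}
The map $f$ embeds $\{|y|<5\}$ in $\{|y|<2\}$.
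\end{lemma}

\begin{proof}
On the disc $|y|<5$ we have $|f_x'-a|<|a|/2$. So $f_x$ is injective there, and its image lies within distance $3/4$ of $\chi(x)^2$. As $x$ runs through a fiber of $m_\alpha$, the three points $\chi(x)^2$ lie on the unit circle at mutual distance $\sqrt3>3/2$. The three images are therefore disjoint.
\end{proof}

\subsection{A ramified covering}

Consider
\[
\pi:\mathbb T\times\C^*\to Y,\qquad
\pi(x,\zeta)=\Big(x,\ \frac13\Big(\zeta^2+\frac{2b(x)}\zeta\Big)\Big).
\]
On each fiber this is a rational function of degree three, with a double pole at $\infty$ and a simple pole at $0$. Its critical set $\{\zeta^3=b(x)\}$ is parametrized bijectively by $x\mapsto(m_\alpha x,\chi(x))$. At such a point the rational function has the expansion
\begin{equation}\label{e-crit}
\chi(x)^2+(\zeta-\chi(x))^2+\cdots .
\end{equation}
So the set of critical values is $f(\{y=0\})$. Away from the critical set we give $\mathbb T\times\C^*$ the CR structure pulled back by $\pi$.

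Let $\widetilde Y=\mathbb T\times\C$ and define $\varpi:\widetilde Y\to Y$ by $\varpi(x,s)=(x,s^2)$. We write $y=s^2$ on $\widetilde Y$, and we give $\{s\neq0\}$ the pulled back CR structure.

\begin{lemma}\label{l-charts}
There are real-analytic open embeddings into $\mathbb T\times\C^*$, with disjoint images,
\[
j\ \text{ of }\ \widetilde Y\cap\{|y|<5\},\qquad
j_\infty\ \text{ of }\ \widetilde Y\cap\{|y|>2\},\qquad
j_0\ \text{ of }\ Y\cap\{|y|>2\},
\]
such that $\pi j=f\varpi$, $\pi j_\infty=\varpi$ and $\pi j_0=\mathrm{id}$. The set $j(\{y=0\})$ is the critical set of $\pi$, and the images of $j_\infty$ and $j_0$ cover $\pi^{-1}(\{|y|>2\})$.
\end{lemma}

\begin{proof}
In each fiber the preimage of $\{|y|>2\}$ has two components. One is a punctured neighborhood of $0$, mapped bijectively, and this defines $j_0$. The other is a punctured neighborhood of $\infty$, mapped with degree two. Of the two lifts of $s\mapsto s^2$ to it, we choose the one with $\zeta\sim\sqrt3\,s$ at infinity. This defines $j_\infty$.

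The disc $f_x(\{|y|<5\})$ contains exactly one critical value, namely $f_x(0)$. Hence $s\mapsto f_x(s^2)$ has exactly two holomorphic lifts sending $0$ to $\chi(x)$, and both are injective. By \eqref{e-crit}, their derivatives at $0$ are the two square roots of $a+ic\chi(x)^2$. Since $|c|<|a|$, a square root can be chosen continuously on all of $\mathbb T$. This defines $j$. By Lemma~\ref{l-embed}, it is an embedding and its image lies over $\{|y|<2\}$.
\end{proof}

Put
\[
W=(\mathbb T\times\C^*)\setminus\Big(j(\{|y|<3\})\cup j_\infty(\{|y|>3\})\cup j_0(\{|y|>3\})\Big).
\]
This is a compact Levi-flat manifold with three boundary components, and $\pi(W)\subset\{|y|\leq3\}$. It fibers over $\mathbb T$, and the fiber is a sphere with five discs removed. So the leaves of $W$ are the connected sets $W_t=W\cap\pi^{-1}(Y_t)$, and each is dense in $W$.

\subsection{The manifold and the line bundle}

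Put $E_1=E$ and $E_2=E\circ m_\alpha$. Then $|E_i|=e^{\ell_i(y)}$, where
\[
\ell_1(y)=-\im(cy),\qquad\ell_2(y)=\ell_1(ay).
\]
These real linear forms are independent, since $a\notin\R$. We also have $E_i\circ\tau_\gamma=e^{\ell_i(\gamma)}E_i$. Choose $s_1,s_2>0$ such that $s_2/s_1$ is transcendental and $|\ell_i(y)|<s_i/2$ for $|y|\leq6$. Define $\gamma_1,\gamma_2\in\C$ by $\ell_i(\gamma_l)=s_i\delta_{il}$, and let $\Gamma=\Z\gamma_1+\Z\gamma_2$ act on $Y$ by the translations $\tau_\gamma$.

\begin{lemma}\label{l-dense}
We have $f\circ\tau_{\gamma_2}=\tau_{a\gamma_2}\circ f$, and $\Gamma+\Z a\gamma_2$ is dense in $\C$.
\end{lemma}

\begin{proof}
The first statement holds because $E\circ\tau_{\gamma_2}=E$. From $a^2=2(\re a)a-|a|^2$ we obtain $\ell_1(a\gamma_2)=s_2$ and $\ell_2(a\gamma_2)=2(\re a)s_2$. Hence
\[
a\gamma_2=(s_2/s_1)\gamma_1+2(\re a)\gamma_2 .
\]
The numbers $1$, $s_2/s_1$ and $2\re a$ are linearly independent over $\mathbb Q$. The density follows from Kronecker's theorem.
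\end{proof}

The quotient $Y/\Gamma$ is a compact Levi-flat manifold in which $\{|y|<5\}$ embeds. Let $W'$ be the complement of $\{|y|<3\}$ in $Y/\Gamma$. Its leaves are dense. We form $X$ from $W\sqcup W'$ by the identifications
\begin{equation}\label{e-glue}
j_\infty(\tilde p)\sim j(\tilde p)\quad(\tilde p\in\widetilde Y,\ |y|=3),\qquad
j_0(p)\sim p\in\partial W'\quad(p\in Y,\ |y|=3).
\end{equation}
A neighborhood of the first seam is parametrized by $\widetilde Y\cap\{2<|y|<4\}$, using $j_\infty$ for $|y|\leq3$ and $j$ for $|y|\geq3$. We call it the \emph{neck}. A neighborhood of the second seam is parametrized in the same way by $Y\cap\{2<|y|<4\}$. All the maps involved are real-analytic and CR, and they preserve the direction of increasing $t$. So $X$ is a compact connected orientable real-analytic Levi-flat manifold. Each leaf of $X$ contains a leaf of $W$ and a leaf of $W'$, and is therefore dense. This proves (1) of Theorem~\ref{t-main2}.

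The two maps
\[
(p,\lambda)\mapsto\big(\tau_{\gamma_i}p,\ e^{s_i/2}E_i(p)\lambda\big),\qquad i=1,2,
\]
of $Y\times\C$ commute. They define a CR line bundle over $Y/\Gamma$. The positive definite quadratic form $Q=\ell_1^2/s_1+\ell_2^2/s_2$ satisfies $Q(y+\gamma_i)-Q(y)=2\ell_i(y)+s_i$. Hence $|\lambda|^2e^{-\varphi(y)}$ is a Hermitian metric on this bundle whenever $\varphi-Q$ is $\Gamma$-periodic. The function
\[
\varphi_0(y)=\max_{\gamma\in\Gamma}\big(Q(y)-Q(y-\gamma)\big)
\]
has this periodicity. It is convex, being a maximum of affine functions, and it vanishes for $|y|\leq6$. Let $\varphi$ be its convolution with a nonnegative even mollifier supported in the unit disc. Then $\varphi$ is smooth and convex, $\varphi-Q$ is $\Gamma$-periodic, and $\varphi=0$ for $|y|\leq5$.

The complex Hessian of a function of $\im z$ is one quarter of its real Hessian. So the curvature is semi-positive, and it is positive over a minimum point of $\varphi-Q$. Over $\{|y|<5\}$ the section $\lambda=1$ is a CR frame of length one; in particular the positive set lies in $W'$. We restrict the bundle to $W'$ and use this frame to extend it by the trivial Hermitian bundle over the rest of $X$. The resulting bundle $L$ satisfies (2).

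\subsection{Proof of Theorem~\ref{t-main2}}

It remains to prove (3) and (4). We use two classical facts. The envelope of holomorphy of a tube in $\C^2$ over a connected open base is the tube over the convex hull of the base (Bochner; see \cite[Theorem 2.5.10]{Ho}). Every meromorphic function on a domain in $\C^2$ extends meromorphically to the envelope of holomorphy~\cite{KS}.

\begin{lemma}\label{l-tube}
Every meromorphic function on the connected double cover of the tube $\{2<|y|<4\}\subset\C^2$ is the pull-back of a meromorphic function on the tube $\{|y|<4\}$.
\end{lemma}

\begin{proof}
For $\theta\in\R/4\pi\Z$, let $S_\theta$ be the part $|\arg y-\theta|<3\pi/4$ of the double cover. It projects injectively onto a tube. So the restriction of the function to $S_\theta$ extends to a meromorphic function $G_\theta$ on the convex hull $U_\theta$ of this tube, and $U_\theta\supset\{|y|<2\}$. For nearby $\theta$ and $\theta'$, the functions $G_\theta$ and $G_{\theta'}$ agree on an open set, and hence on the convex set $U_\theta\cap U_{\theta'}$. Thus all the $G_\theta$ agree on $\{|y|<2\}$. By convexity again, any two of them agree on their common domain. They patch to a meromorphic function on $\bigcup_\theta U_\theta=\{|y|<4\}$.
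\end{proof}

Let $k\in\Z$, and let $F$ be a meromorphic section of $L^k$ on a leaf of $X$. On each $W_t$ contained in this leaf we regard $F$ as a function. Apply Lemma~\ref{l-tube} to the leaf of the neck lying over $Y_t$. We obtain a meromorphic function $G_t$ on $Y_t\cap\{|y|<4\}$. Since $W_t$ is connected, the identity theorem gives
\begin{equation}\label{e-descent}
F=G_t\circ\pi\quad\text{on }W_t .
\end{equation}
In particular, $G_t$ agrees near the second seam with the restriction of $F$ to the adjacent leaf of $W'$. Together they define a meromorphic section over $Y_t/\Gamma$. In other words, $G_t$ extends meromorphically to $Y_t\cong\C^2$, and
\begin{equation}\label{e-period}
G_t\circ\tau_{\gamma_i}=(e^{s_i/2}E_i)^k\,G_t,\qquad i=1,2 .
\end{equation}

\begin{proof}[Proof of (3)]
Let $k=0$. The first identification in \eqref{e-glue} joins $W_t$ to $W_{\alpha t}$. On the part $3<|y|<4$ of the neck, $F$ equals both $G_t\circ\varpi$ and $G_{\alpha t}\circ\pi j=G_{\alpha t}\circ f\varpi$. Hence
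\[
G_t=G_{\alpha t}\circ f\quad\text{on }Y_t .
\]
The left side is invariant under $\tau_{\gamma_2}$. By Lemma~\ref{l-dense} and the identity theorem, $G_{\alpha t}$ is invariant under $\tau_{a\gamma_2}$. By \eqref{e-period} it is also invariant under $\Gamma$. So it is invariant under a dense group of imaginary translations, and hence under all of them. A meromorphic function on $\C^2$ with this property is constant. By \eqref{e-descent}, $F$ is constant on $W_{\alpha t}$, and therefore on the whole leaf.
\end{proof}

\begin{proof}[Proof of (4)]
Let $F$ be a continuous CR section of $L^k$ with $k\neq0$. It is holomorphic on each leaf. Let $\mu=\max_W|F|$. By \eqref{e-descent}, every value taken by $F$ on $j_0(\{|y|=3\})$ is also taken on $j_\infty(\{|y|=3\})$. So $\mu$ is attained at a point of the open set $X\setminus W'$, on which $F$ is a function bounded by $\mu$. By the maximum principle, $F$ is a constant of modulus $\mu$ on some $W_t$. Then $G_t$ is constant. Since $E_1^k$ is not constant on $Y_t$, \eqref{e-period} forces $\mu=0$. Thus $F$ vanishes on $W$, and by the identity theorem on every leaf.
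\end{proof}

\section{Examples}

We finish with examples which illustrate the hypotheses of the main results.

\subsection{Fibrations over projective manifolds}

Let $X$ be a compact pseudoconvex CR manifold, and let $\pi:X\to B$ be a CR submersion onto a projective manifold. Assume that the fibers are strongly pseudoconvex CR submanifolds of hypersurface type, of dimension at least five, on which $\omega_0$ does not vanish. Then the Levi form of $X$ has rank at least two, and $d\pi$ is injective on its null space. Hence the pull-back of a positive line bundle on $B$ is positive. By Theorem~\ref{t-main1}, $X$ has a $C^\ell$ CR embedding in projective space for every $\ell$. The fibers need not have any CR automorphism, and the rank of the Levi form need not be constant.

\subsection{Levi rank one}\label{s-rankone}

Let $S$ be Rossi's strongly pseudoconvex three-sphere~\cite{Ro}. Every $L^2$ CR function on $S$ is even; see \cite[Section 12.4]{CS}. The manifold $X=S\times\CP^{n-2}$ is pseudoconvex of constant Levi rank one, and the pull-back $L$ of $\mathcal O(1)$ is positive. The restriction of a $C^1$ CR section of $L^k$ to $S\times\{z\}$ is a CR function. So no power of $L$ separates $(p,z)$ from $(-p,z)$. Together with Theorem~\ref{t-main1} and~\cite{OS}, this proves Corollary~\ref{c-rank}.

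\subsection{Levi-flat manifolds of dimension three}\label{s-three}

Let $X$ be compact and Levi-flat of dimension three. Let $L$ be semi-positive, and positive at some point of every leaf. A known duality argument (compare~\cite{Der}) shows that $L$ is then positive.

Indeed, the metric identifies $R^L$ with a function $\kappa\geq0$, and $\psi\mapsto H_\psi$ with a multiple of the leafwise Laplacian. Suppose that no smooth $\psi$ satisfies $\kappa+H_\psi>0$. The Hahn--Banach theorem gives a probability measure $\nu$ with $\int\kappa\,d\nu\leq0$ and $\int H_\psi\,d\nu=0$ for all $\psi$. The support of such a harmonic measure is a union of leaves~\cite{Ga}, which contradicts the assumption on $\kappa$.

By~\cite{OS}, the high powers of $L$ embed $X$. Thus five is the lowest dimension in which Theorem~\ref{t-main2} can hold.

\end{document}
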